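# A short proof that the null-cone of 𝔰𝔩₃ has rational singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vilonen and Xue proved that the null-cone of any number of copies of $\mathfrak{sl}_3$ has rational singularities. We deduce this from one four-term exact sequence and the cohomology of line bundles on $\mathbb P^2\times\mathbb P^2$. The proof uses no representation theory and extends to every characteristic. We also derive their counterexamples in other types from a single inequality, which shows that the theorem holds for no simple Lie algebra other than $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$.

## 1. Introduction

Let $G$ be a simple algebraic group with Lie algebra $\mathfrak g$ over an algebraically closed field $k$. The characteristic is zero except in Theorem B and §4. Let $N_r\subset\mathfrak g^{\oplus r}$ be the reduced null-cone of the diagonal adjoint action. By the Hilbert–Mumford criterion, it consists of the tuples that lie in the nilradical of a common Borel subalgebra.

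The main theorem of Vilonen and Xue [VX, Theorem 6.1] is the following.

**Theorem A.** *For $\mathfrak g=\mathfrak{sl}_3$ and every $r\ge1$, the variety $N_r$ has rational singularities. In particular it is normal and Cohen–Macaulay.*

### Previous work

Snowden [Sn] treated $\mathfrak{sl}_2$. Vilonen and Xue prove Theorem A by computing the cohomology of the bundles $\mathfrak b$, $\mathfrak b^{\otimes2}$ and $\mathfrak b^{\otimes3}$ on the flag variety. They use the Borel–Weil–Bott theorem, a case analysis of weights, and chains of long exact sequences. They remark that their method can be modified to work in characteristic $p>3$. They also give three counterexamples:

- $N_2$ is not normal in type $B_2$.
- $N_3$ is not normal in type $A_3$.
- The normalization of $N_4$ does not have rational singularities in type $A_5$.

Ngo [Ng] studies twisted versions of the vanishing theorem through repeated Koszul resolutions, and quotes [VX] for Theorem A. Funck and Shotton [FS] carry out the Borel–Weil–Bott computations for $r=2$ and $p\ge5$. I know of no complete proof of Theorem A by another method.

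### What is new

Section 3 proves Theorem A by a short induction. The key observation is that *a traceless $3\times3$ matrix is strictly upper triangular if and only if its first column and last row vanish*. This gives a linear resolution of the tangent bundle of the flag variety, which replaces all the weight computations. The proof needs no roots, Weyl group, Borel–Weil–Bott theorem or spectral sequence.

The same resolution removes the restriction on the characteristic.

**Theorem B.** *For $\mathfrak g=\mathfrak{sl}_3$ in any characteristic, including $2$ and $3$, and every $r\geq1$, the standard resolution $f:Z\to N_r$ satisfies $f_*\mathcal O_Z=\mathcal O_{N_r}$ and $R^if_*\mathcal O_Z=R^if_*\omega_Z=0$ for $i>0$. Hence $N_r$ is normal and Cohen–Macaulay.*

Section 5, which is independent of §§3–4, gives a short proof of the three counterexamples and extends them.

**Theorem C.** *In characteristic zero:*

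1. *$N_r$ is not normal in types $B_2$ and $G_2$ for $r\ge2$, nor in type $A_3$ for $r\ge3$.*
2. *For $\mathfrak{sl}_n$ with $n\ge6$ and $r\ge\lceil n/2\rceil+1$, the normalization of $N_r$ does not have rational singularities.*
3. *$N_r$ has rational singularities for all $r$ if and only if $\mathfrak g$ is $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$.*

I do not reprove the full cohomology tables of [VX], or their side remarks on the normalizations in types $B_2$ and $A_3$.

Several techniques are borrowed. The reduction in §2 is the standard one, as in [Ke, VX]. The vanishing condition in §3 is a form of multigraded Castelnuovo–Mumford regularity [MS, HSS]. Controlling tensor products by linear resolutions is classical on projective space [La, §1.8]. The complex in §4 is Tate's construction [Ta], and the use of the Casimir operator in §5 goes back to Kostant [Ko].

## 2. The standard reduction

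Let $X$ be the flag variety, and write $H^i(F)$ for $H^i(X,F)$. Let $\mathfrak n\subset\mathfrak b\subset\mathfrak g\otimes\mathcal O_X$ be the tautological bundles of nilradicals and Borel subalgebras. Put $E=\mathfrak n^*$.

Let $Z\subset X\times\mathfrak g^{\oplus r}$ be the total space of $\mathfrak n^{\oplus r}$. It is smooth, and the projection $f:Z\to N_r$ is projective and surjective. It is birational because a regular nilpotent $x_1$ determines its flag. For $\mathfrak{sl}_3$ in any characteristic, the inverse over $\{x_1^2\ne0\}$ is given by the flag $\operatorname{im}x_1^2\subset\ker x_1^2$.

Thus $H^0(Z,\mathcal O_Z)$ is the normalization of $k[N_r]$, and
$$H^i(Z,\mathcal O_Z)=\bigoplus_{d\ge0}H^i\big(\operatorname{Sym}^d(E^{\oplus r})\big).$$
So $N_r$ is normal exactly when $k[\mathfrak g^{\oplus r}]\to H^0(Z,\mathcal O_Z)$ is onto. Its normalization has rational singularities exactly when $H^i(Z,\mathcal O_Z)=0$ for all $i>0$.

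Consider the following conditions.

- $(\mathrm V_d)$: $H^i(E^{\otimes d})=0$ for all $i>0$.
- $(\mathrm S_d)$: the map $(\mathfrak g^*)^{\otimes d}\to H^0(E^{\otimes d})$ is onto.

In characteristic zero, $\operatorname{Sym}^d(M^{\oplus r})$ is a direct summand of a sum of copies of $M^{\otimes d}$, functorially in $M$. Therefore **$N_r$ has rational singularities for all $r$ if $(\mathrm V_d)$ and $(\mathrm S_d)$ hold for all $d$.**

We will use two elementary facts about an exact sequence of sheaves $0\to K_m\to\dots\to K_0\to F\to0$. Both follow by splitting it into short exact sequences.

- **(i)** If $H^{i+j}(K_j)=0$ for all $j\ge0$, then $H^i(F)=0$.
- **(ii)** If $H^j(K_j)=0$ for all $j\ge1$, then $H^0(K_0)\to H^0(F)$ is onto.

## 3. Proof of Theorem A

For $\mathfrak{sl}_3$ the flag variety is the divisor
$$X=\{([v],[w]) : wv=0\}\subset P=\mathbb P^2\times\mathbb P^2,$$
where $v$ is a column vector and $w$ is a row vector. Call a vector bundle $F$ on $X$ *regular* if
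$$H^i(F(-a,-b))=0\qquad\text{whenever } i\ge1,\quad a,b\ge0,\quad a+b\le i.$$

**Step 1: a linear resolution of $E$.** Consider the complex
$$0\to\mathfrak n\to\mathfrak g\otimes\mathcal O\xrightarrow{\;x\mapsto(xv,\,wx)\;}\mathcal O(1,0)^3\oplus\mathcal O(0,1)^3\xrightarrow{\;(y,z)\mapsto wy-zv\;}\mathcal O(1,1)\to0 .$$
At any point of $X$, choose a basis in which $v=(1,0,0)^t$ and $w=(0,0,1)$. Then $xv$ is the first column of $x$ and $wx$ is its last row. If both vanish, then $x_{22}=\operatorname{tr}x=0$, so $x$ is strictly upper triangular. The last map is onto, and the ranks satisfy $3-8+6-1=0$. Hence the complex is exact on every fibre. Its dual is the exact sequence
$$0\to\mathcal O(-1,-1)\to\mathcal O(-1,0)^3\oplus\mathcal O(0,-1)^3\to\mathfrak g^*\otimes\mathcal O\to E\to0. \tag{1}$$

**Step 2: $\mathcal O_X$ is regular.** Let $a,b\in\mathbb Z$. By the Künneth formula, $\mathcal O_P(-a,-b)$ has no cohomology in odd degrees. Its $H^2$ vanishes unless $\max(a,b)\ge3$, and its $H^4$ vanishes unless $\min(a,b)\ge3$. The sequence
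$$0\to\mathcal O_P(-a-1,-b-1)\to\mathcal O_P(-a,-b)\to\mathcal O_X(-a,-b)\to0$$
therefore shows that
$$H^i(\mathcal O_X(-a,-b))\neq0\ \Longrightarrow\ 
\begin{cases}\max(a,b)\ge2&\text{if } i=1,\\ \max(a,b)\ge3&\text{if } i=2,\\ \min(a,b)\ge2&\text{if } i=3.\end{cases}\tag{2}$$
For $a,b\ge0$, each case gives $a+b>i$. Since $\dim X=3$, the bundle $\mathcal O_X$ is regular.

**Step 3: if $F$ is regular, then $E\otimes F$ is regular and $\mathfrak g^*\otimes H^0(F)\to H^0(E\otimes F)$ is onto.** Let $a,b\ge 0$, and tensor (1) with $F(-a,-b)$. This gives a resolution of $E\otimes F(-a,-b)$ whose $j$-th term $K_j$ is a sum of bundles $F(-a',-b')$ with $a',b'\ge0$ and $a'+b'=a+b+j$.

If $i\ge1$ and $a+b\le i$, then $H^{i+j}(K_j)=0$ for all $j$, so (i) gives regularity. If $a=b=0$, then $H^j(K_j)=0$ for $j\ge1$, so (ii) gives surjectivity.

By induction on $d$, starting from $\mathcal O_X$, every $E^{\otimes d}$ is regular and $(\mathrm S_d)$ holds. Regularity with $a=b=0$ is $(\mathrm V_d)$. By §2, Theorem A follows. ∎

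## 4. Proof of Theorem B

Steps 1 and 2 hold in every characteristic. Symmetric powers need no longer be summands of tensor powers, so we resolve them directly.

Write the sum of $r$ copies of (1) as
$$0\to F_2\to F_1\to F_0\to E^{\oplus r}\to0.$$
Form the graded-commutative algebra
$$K=D(F_2)\otimes\Lambda(F_1)\otimes\operatorname{Sym}(F_0),$$
where $D$ denotes divided powers and $F_j$ has homological degree $j$. Let $\partial$ be the derivation that extends the maps $F_2\to F_1\to F_0\to0$ and satisfies $\partial y^{(t)}=y^{(t-1)}\partial y$ for $y\in F_2$.

The complex $K$ resolves $\operatorname{Sym}(E^{\oplus r})$. Indeed, (1) splits locally. So $K$ is locally the tensor product of $\operatorname{Sym}(E^{\oplus r})$ with complexes of two kinds:

- one with basis $z^t,\ \varepsilon z^t$ for $t\ge0$, where $\partial(\varepsilon z^t)=z^{t+1}$;
- one with basis $y^{(t)},\ \eta y^{(t)}$ for $t\ge0$, where $\partial y^{(t+1)}=\eta y^{(t)}$.

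Each of these is the direct sum of $\mathcal O\cdot1$ and a contractible complex.

The part of $K$ of polynomial degree $d$ is thus a finite resolution of $\operatorname{Sym}^d(E^{\oplus r})$. Its $j$-th term is
$$\bigoplus_{2t+u=j}D^tF_2\otimes\Lambda^uF_1\otimes\operatorname{Sym}^{d-t-u}F_0,$$
which is a sum of line bundles $\mathcal O(-a,-b)$ with $a,b\ge0$ and $a+b=j$.

By (2), $\mathcal O(s,s)$ is regular for every $s\ge0$. So (i) gives
$$H^i\big(\operatorname{Sym}^d(E^{\oplus r})(s,s)\big)=0\qquad(i>0,\ s\ge0),$$
and (ii) shows that $k[\mathfrak g^{\oplus r}]\to H^0(Z,\mathcal O_Z)$ is onto.

We have $\omega_X=\mathcal O(-2,-2)$, and (1) gives $\det E=\mathcal O(2,2)$. Hence $\omega_Z$ is the pullback of $\mathcal O(2r-2,2r-2)$. Since $N_r$ is affine, the cases $s=0$ and $s=2r-2$ prove the assertions about $f$.

Finally, a variety with a resolution satisfying $f_*\mathcal O_Z=\mathcal O$ and $R^if_*\mathcal O_Z=R^if_*\omega_Z=0$ for $i>0$ is normal and Cohen–Macaulay. This is a standard consequence of duality [BK, §3.4]. ∎

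## 5. Proof of Theorem C

Now $\mathfrak g$ is any simple Lie algebra in characteristic zero. The Killing form identifies $\mathfrak g^*$ with $\mathfrak g$ and $E$ with $\mathfrak g/\mathfrak b$.

For $d\le r$, the bundle $E^{\otimes d}$ is the summand of $\operatorname{Sym}(E^{\oplus r})$ of multidegree $(1^d,0^{r-d})$. By §2, for all $d\le r$:

- if $N_r$ is normal, then $(\mathrm S_d)$ holds;
- if the normalization of $N_r$ has rational singularities, then $(\mathrm V_d)$ holds.

### Passing to the bundle 𝔟

As in [VX], we transfer the question to $\mathfrak b$. Let $(\mathrm P_d)$ be the statement that $H^p(\mathfrak b^{\otimes d})=0$ for all $p>d$. It holds for $d=0$.

**Lemma 1.** *Let $d\geq 1$, and assume $(\mathrm P_q)$ for all $q<d$. Then $H^i(E^{\otimes d})\cong H^{d+i}(\mathfrak b^{\otimes d})$ as $G$-modules for $i\ge1$, and $(\mathrm S_d)$ implies $H^d(\mathfrak b^{\otimes d})=0$.*

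*Proof.* The $d$-th tensor power of the complex $\mathfrak b\to\mathfrak g\otimes\mathcal O$ resolves $E^{\otimes d}$. Its $q$-th term $K_q$ is, as a bundle, a sum of copies of $\mathfrak b^{\otimes q}$. Split it into equivariant sequences
$$0\to I_{q+1}\to K_q\to I_q\to0\qquad(0\le q<d),$$
with $I_0=E^{\otimes d}$ and $I_d=\mathfrak b^{\otimes d}$.

By $(\mathrm P_q)$, the connecting map $H^{q+i}(I_q)\to H^{q+i+1}(I_{q+1})$ is bijective for $i\ge1$ and onto for $i=0$. Compose these maps. For $i\geq 1$ we get the isomorphism. For $i=0$ we get a surjection $H^0(E^{\otimes d})\to H^d(\mathfrak b^{\otimes d})$ that kills the image of $H^0(K_0)=\mathfrak g^{\otimes d}$. ∎

By induction on $d$, it follows that
$$(\mathrm V_1),\dots,(\mathrm V_d)\ \Longrightarrow\ (\mathrm P_1),\dots,(\mathrm P_d).\tag{3}$$

### The inequality

Take the roots of $\mathfrak b$ to be negative, and normalize long roots by $|\alpha|^2=2$. Let $\rho$ be half the sum of the positive roots, and put
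$$c(\mu)=|\mu+\rho|^2-|\rho|^2.$$

Bott's theorem [Bo] says that the line bundle $\mathcal L_\mu$ has no cohomology if $\mu+\rho$ is orthogonal to a root. Otherwise it has exactly one nonzero cohomology group, in degree $\#\{\beta>0:(\mu+\rho,\beta)<0\}$. The Casimir operator acts on that group by $c(\mu)$.

A homogeneous bundle is filtered by the line bundles of its weights. So every Casimir eigenvalue on its cohomology equals $c(\mu)$ for one of its weights $\mu$.

A weight of $\mathfrak b^{\otimes d}$ has the form $\mu=-(\beta_1+\dots+\beta_d)$, where each $\beta_j$ is a positive root or $0$. A positive root satisfies $2(\rho,\beta)\ge|\beta|^2$, with equality exactly when it is simple. By Cauchy–Schwarz,
$$c(\mu)=\Big|\sum_j\beta_j\Big|^2-2\sum_j(\rho,\beta_j)\ \le\ (d-1)\sum_j|\beta_j|^2\ \le\ 2d(d-1).\tag{4}$$
For $d\ge2$, we have $c(\mu)=2d(d-1)$ exactly when $\mu=-d\alpha$ for a long simple root $\alpha$.

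Fix $d\ge2$. For a long simple root $\alpha$, let $J(\alpha)$ be the set of positive roots $\beta$ with $(\alpha,\beta)=1$. Call $\alpha$ *admissible* if $(\rho,\beta)\ne d$ for all $\beta\in J(\alpha)$, and put
$$p(\alpha)=1+\#\{\beta\in J(\alpha):(\rho,\beta)<d\}.$$

**Lemma 2.** *If admissible roots exist and all have the same value $p(\alpha)=p$, then $H^p(\mathfrak b^{\otimes d})\ne0$.*

*Proof.* The number $(\rho-d\alpha,\beta)$ is negative for $\beta=\alpha$. It equals $(\rho,\beta)-d$ for $\beta\in J(\alpha)$, and it is positive for all other positive roots. So $\mathcal L_{-d\alpha}$ has nonzero cohomology exactly when $\alpha$ is admissible, and then in degree $p$.

Filter $\mathfrak b^{\otimes d}$ by line bundles, and take the Casimir eigenspaces for $2d(d-1)$ in the resulting long exact sequences. By (4), only the quotients $\mathcal L_{-d\alpha}$ contribute. All contributions lie in the single degree $p$, so none can cancel. ∎

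For $\mathfrak{sl}_n$ with $n\geq 3$ and $\alpha=e_i-e_{i+1}$, the values of $(\rho,\beta)$ on $J(\alpha)$ are $2,\dots,i$ together with $2,\dots,n-i$. So $\alpha$ is admissible exactly when $d>\max(i,n-i)$, and then $p(\alpha)=n-1$. Hence
$$H^{n-1}(\mathfrak b^{\otimes d})\neq0\qquad\text{for } \mathfrak g=\mathfrak{sl}_n,\quad d=\lceil n/2\rceil+1.\tag{5}$$

### Proof of part 1

A weight $\mu$ of $E^{\otimes d}$ is a sum of $d$ positive roots. So $c(\mu)>2(\rho,\mu)>0$, and $c(\mu)>2d$ in type $A$. Compare this with (4). The two sides of the isomorphism in Lemma 1 have no Casimir eigenvalue in common when $d=1$, or when $d=2$ in type $A$. Thus $(\mathrm P_1)$ always holds, and $(\mathrm P_2)$ holds in type $A$.

In type $A_3$, (5) gives $H^3(\mathfrak b^{\otimes3})\ne0$. So $(\mathrm S_3)$ fails by Lemma 1.

In types $B_2$ and $G_2$, let $\alpha$ be the long simple root and $\gamma$ the short one.

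- In $B_2$ we have $J(\alpha)=\{\alpha+\gamma\}$, on which $(\rho,\cdot)$ takes the value $3/2$.
- In $G_2$ we have $J(\alpha)=\{\alpha+\gamma,\,2\alpha+3\gamma\}$, with values $4/3$ and $3$.

In both cases Lemma 2 gives $H^2(\mathfrak b^{\otimes2})\ne0$. So $(\mathrm S_2)$ fails by Lemma 1. ∎

### Proof of part 2

For $n\ge6$ we have $n-1>d=\lceil n/2\rceil+1$. So $(\mathrm P_d)$ fails by (5). By (3), some $(\mathrm V_q)$ with $q\le d\le r$ fails. ∎

### Proof of part 3

For $\mathfrak{sl}_2$ we have $X=\mathbb P^1$, $E=\mathcal O(2)$ and $\mathfrak g^*=H^0(E)$, so $(\mathrm V_d)$ and $(\mathrm S_d)$ are clear. Type $A_2$ is Theorem A, and type $G_2$ is covered by part 1.

In every other type, some long simple root is orthogonal to the highest root $\theta$. This can be read off the extended Dynkin diagram. In $A_\ell$ with $\ell\ge3$, take an interior node. In the remaining types exactly one simple root is not orthogonal to $\theta$. It is short in $B_2$ and $C_\ell$, and the other types have at least two long simple roots.

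Put $d=(\rho,\theta)$, an integer that is at least $2$. Then $(\rho,\beta)<d$ for every positive root $\beta\ne\theta$. So a long simple root $\alpha$ is admissible exactly when $(\alpha,\theta)=0$, and then $p(\alpha)=1+|J(\alpha)|$.

It remains to count $J(\alpha)$. Since $\theta$ is dominant and $2d=\sum_{\beta>0}(\beta,\theta)$, exactly $2d-2$ roots have inner product $1$ with $\theta$. The same holds for $\alpha$, because all long roots are conjugate under the Weyl group. On the roots $\beta$ with $(\alpha,\beta)=1$, the involution $\beta\mapsto-s_\alpha\beta$ exchanges positive and negative roots, since $\alpha$ is simple. Hence $|J(\alpha)|=d-1$ and $p(\alpha)=d$.

Lemma 2 now gives $H^d(\mathfrak b^{\otimes d})\ne0$. If $N_r$ had rational singularities for some $r\ge d$, then (3) and Lemma 1 would force this group to vanish. ∎
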